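# Critical Unstable Qubits as Extremal Unstable Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the anharmonicity of unstable quantum systems with any number of levels, defining $|\mathbf E|$ and $|\boldsymbol\Gamma|$ as the spectral half-widths of the energy and decay matrices. We prove that the co-decaying density matrix of any such system is analytic in a strip of complex time, where it is bounded by the flavour asymmetry of the qubit with $\mathbf E\perp\boldsymbol\Gamma$ and the same $|\mathbf E|$ and $|\boldsymbol\Gamma|$. The bound is attained if and only if the Hamiltonian contains this qubit as a decoupled block. Hence, the anharmonicity factor of a Critical Unstable Qubit sets the slowest possible decay of harmonics in every system with the same $|\mathbf E|$ and $r=|\boldsymbol\Gamma|/(2|\mathbf E|)<1$. The argument extends to Lindblad decoherence and also gives a sharp bound on the passage time between orthogonal states. As applications, we obtain an exact Fourier-type decomposition for quasi-critical mesons, which determines both $r$ and the angle between $\mathbf E$ and $\boldsymbol\Gamma$, and the exact maximal anharmonicity of $n$ correlated unstable qubits.

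## 1. Introduction

A stable two-level system oscillates sinusoidally, as has been known since the work of Rabi [1]. Once the levels can decay, this need not remain true for the surviving population. In the Weisskopf–Wigner approximation [2], applied to neutral kaons by Lee, Oehme and Yang [3], an unstable state obeys

$$
i\partial_t|\Psi\rangle={\rm H}_{\rm eff}|\Psi\rangle,\qquad {\rm H}_{\rm eff}={\rm E}-\tfrac i2\Gamma , \tag{1}
$$

with Hermitian ${\rm E}$ and $\Gamma$. For a qubit, the traceless parts of these matrices define two vectors, $\mathbf E$ and $\boldsymbol\Gamma$, at an angle $\theta_{\mathbf e\boldsymbol\gamma}$.

Karamitros, McKelvey and Pilaftsis [4,5] singled out the case $\mathbf E\perp\boldsymbol\Gamma$ with $r=|\boldsymbol\Gamma|/(2|\mathbf E|)<1$, and named it a Critical Unstable Qubit (CUQ). As shown in [5] and, with Panghal, in [6], a pure CUQ prepared along $\mathbf E\times\boldsymbol\Gamma$ has the flavour asymmetry

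$$
\delta_{\rm CUQ}(t)=\frac{\cos\omega t-r}{1-r\cos\omega t},\qquad \omega=2|\mathbf E|\sqrt{1-r^2}. \tag{2}
$$

Its cosine coefficients form a geometric sequence,

$$
d_n=\frac{2\omega}{|\boldsymbol\Gamma|}\,\mathcal C^{\,n}\quad(n\ge1),\qquad \mathcal C=\frac{1-\sqrt{1-r^2}}{r}, \tag{3}
$$

so that the *anharmonicity factor* $\mathcal C$ measures $r$. Quasi-critical qubits and entangled systems were left as open problems in [6].

Panghal and Pilaftsis [7] have since constructed the trajectories of all pure and mixed CUQs, and factorised multi-level critical Hamiltonians into Hermitian matrices. Related dynamics has been studied for $\mathcal{PT}$-symmetric systems [8,9], including a four-level realisation [10]. To our knowledge, no bound on the anharmonicity of a general unstable system has been given.

In this paper we show that (2) and (3) are the extreme case of a law obeyed by every unstable system. This law assumes neither two levels, nor equal lifetimes, nor a pure state, nor even a diagonalisable Hamiltonian. Section 2 sets up the formalism, Section 3 proves the law, and Section 4 converts it into bounds on Fourier coefficients. Section 5 treats quasi-critical and correlated mesons. Two technical arguments are given in the appendices.

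## 2. The Density Matrix

Consider a system with a finite number $N$ of levels. To allow for decoherence, we let its density matrix evolve as

$$
\frac{{\rm d}\rho}{{\rm d}t}=-i\big({\rm H}_{\rm eff}\rho-\rho{\rm H}_{\rm eff}^\dagger\big)+\mathcal L(\rho),\qquad
\mathcal L(\rho)=\sum_j\Big(J_j\rho J_j^\dagger-\tfrac12\{J_j^\dagger J_j,\rho\}\Big). \tag{4}
$$

We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert–Schmidt norms. The strength of decoherence is the smallest $\lambda$ such that $\|\mathcal L(R)\|_1\le\lambda\|R\|_1$ for all matrices $R$. The setting of [6] has $\lambda=0$.

The objects of interest are the co-decaying density matrix and its *signals*,

$$
\widehat\rho=\frac{\rho}{{\rm Tr}\,\rho},\qquad s(t)={\rm Tr}\big[O\,\widehat\rho(t)\big], \tag{5}
$$

where $O$ is Hermitian and $\|O\|\le1$.

In terms of the extreme eigenvalues of ${\rm E}$ and $\Gamma$, we define

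$$
|\mathbf E|\equiv\tfrac12({\rm E}_{\max}-{\rm E}_{\min}),\qquad
|\boldsymbol\Gamma|\equiv\tfrac12(\Gamma_{\max}-\Gamma_{\min}),\qquad
r\equiv\frac{|\boldsymbol\Gamma|}{2|\mathbf E|}. \tag{6}
$$

For $N=2$, these are the usual Bloch-sphere parameters. We assume that $|\mathbf E|$ and $|\boldsymbol\Gamma|$ are non-zero.

Multiples of the identity in ${\rm H}_{\rm eff}$ cancel in $\widehat\rho$. We may thus centre both spectra and work with

$$
H=A-iB,\qquad \|A\|=a\equiv|\mathbf E|,\qquad \|B\|=b\equiv\tfrac12|\boldsymbol\Gamma|, \tag{7}
$$

where $A$ and $B$ are Hermitian and $r=b/a$.

Since (4) is linear, $\rho$ extends to an entire function of complex time $z=t+iy$. This function is never the zero matrix, and it satisfies $\rho(\bar z)=\rho(z)^\dagger$. The poles of $\widehat\rho(z)$ are therefore exactly the zeros of ${\rm Tr}\,\rho(z)$. Their distance from the real axis controls the decay of harmonics. For instance, the poles of (2) lie at $e^{-\omega|y|}=\mathcal C$, which is the origin of (3).

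For $\lambda=0$, this distance has a simple description. Writing $\rho(t)=\sum_j|\psi_j\rangle\langle\psi_j|$, we have

$$
{\rm Tr}\,\rho(t+iy)={\rm Tr}\big[e^{yH}\rho(t)\,e^{-yH^\dagger}\big]=\sum_j\langle\chi_j|e^{2yH}|\chi_j\rangle,\qquad \chi_j=e^{-yH}\psi_j . \tag{8}
$$

The numerical range of a matrix is convex, so the sum can vanish only if $\langle\chi|e^{2yH}|\chi\rangle=0$ for some $\chi\neq0$. Conversely, for such a $\chi$, the initial state $e^{yH}\chi$ produces a pole at $z=iy$. The smallest distance of a pole from the real axis, over all initial states, is thus

$$
y_H=\min\big\{y>0:\ \langle\chi|e^{2yH}|\chi\rangle=0\ \text{ for some }\chi\ne0\big\}. \tag{9}
$$

## 3. Extremality of Critical Unstable Qubits

### 3.1 Evolution in Imaginary Time

Fix $t\ge0$, or any real $t$ if $\lambda=0$, and set $R(y)=\rho(t+iy)$. Then $R(0)$ is positive semi-definite, and

$$
\frac{{\rm d}R}{{\rm d}y}=HR-RH^\dagger+i\mathcal L(R). \tag{10}
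$$

The idea is to follow the ratio

$$
\mu(y)=\frac{{\rm Re}\,{\rm Tr}\,R(y)}{\|R(y)\|_1},\qquad \mu(0)=1,\qquad|\mu|\le1 . \tag{11}
$$

For $R$ of rank one, $\mu$ is the cosine of the angle between two vectors, as in Gustafson's operator angle [11]. The function $\mu(y)$ is locally Lipschitz, and hence differentiable almost everywhere.

Take a point of differentiability with $\mu>0$, and rescale $R$ so that $\|R\|_1=1$ there. The polar decomposition gives $R=XV^\dagger$ with $\|X\|_2=\|V\|_2=1$. With $\langle V,X\rangle={\rm Tr}(V^\dagger X)$, we have $\mu={\rm Re}\langle V,X\rangle$. The matrices $P=\frac12(X+V)$ and $Q=\frac12(X-V)$ then obey

$$
\|P\|_2^2=\frac{1+\mu}2,\qquad \|Q\|_2^2=\frac{1-\mu}2,\qquad 4\|P\|_2\|Q\|_2=2\sqrt{1-\mu^2}. \tag{12}
$$

We first consider the numerator of $\mu$. Since $\mathcal L(R)$ is traceless,

$$
\frac{\rm d}{{\rm d}y}{\rm Re}\,{\rm Tr}\,R=2\,{\rm Im}\langle V,BX\rangle=4\,{\rm Im}\langle P,BQ\rangle\ \ge\ -2b\sqrt{1-\mu^2}. \tag{13}
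$$

For the denominator, we note that

$$
R(y+h)=(X+hHX)(V-hHV)^\dagger+ih\,\mathcal L(R)+\mathcal O(h^2).
$$

The trace norm of a product is at most the product of the Hilbert–Schmidt norms. Letting $h\to0^+$, we obtain

$$
\frac{\rm d}{{\rm d}y}\|R\|_1\le\langle X,AX\rangle-\langle V,AV\rangle+\lambda=4\,{\rm Re}\langle P,AQ\rangle+\lambda\ \le\ 2a\sqrt{1-\mu^2}+\lambda . \tag{14}
$$

Together, (13) and (14) give a closed inequality in which $N$ does not appear:

$$
\frac{{\rm d}\mu}{{\rm d}y}\ \ge\ -2\sqrt{1-\mu^2}\,(b+a\mu)-\lambda\mu . \tag{15}
$$

To integrate it, we introduce

$$
Y(\mu)=\int_\mu^1\frac{{\rm d}x}{2\sqrt{1-x^2}\,(b+ax)+\lambda x},\qquad y_\star=Y(0). \tag{16}
$$

On any interval where $0<\mu<1$, the function $Y(\mu(y))$ is locally Lipschitz, and by (15) its derivative is at most $1$ almost everywhere. It vanishes wherever $\mu=1$. Integrating from the last such point shows that

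$$
Y\big(\mu(y)\big)\le y \tag{17}
$$

up to and including the first zero of $\mu$. That zero therefore cannot occur before $y_\star$.

Let $\mu_\star(y)$ be the inverse function of $Y$. Since $Y$ is decreasing, $\mu\ge\mu_\star>0$ for $0\le y<y_\star$. Using $\rho(\bar z)=\rho(z)^\dagger$ for negative $y$, we conclude that ${\rm Tr}\,\rho(t+iy)\neq0$ and

$$
\|\widehat\rho(t+iy)\|_1\le\frac1{\mu_\star(|y|)}\qquad\text{for }|y|<y_\star . \tag{18}
$$

This holds for every initial state and every decoherence strength $\lambda$.

### 3.2 Exact Solution and Saturation of the Bound

From now on we set $\lambda=0$. Writing $\mu_\star=\cos\beta$, we find from (16) that

$$
\frac{{\rm d}\beta}{{\rm d}y}=2(b+a\cos\beta),\qquad
\tan\frac\beta2=\sqrt{\frac{1+r}{1-r}}\,\tanh\frac{\omega y}2 . \tag{19}
$$

Here $\omega=2a\sqrt{1-r^2}$, and expressions for $r\ge1$ are understood by analytic continuation in $r$. It follows that

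$$
\frac1{\mu_\star(y)}=\frac{\cosh\omega y-r}{1-r\cosh\omega y}=\delta_{\rm CUQ}(iy). \tag{20}
$$

The universal bound is thus the CUQ signal (2) itself, evaluated at imaginary time. Its first pole lies at

$$
y_\star=\int_0^{\pi/2}\!\frac{{\rm d}\beta}{2(b+a\cos\beta)}=\frac1{2|\mathbf E|}\times
\begin{cases}
{\rm arccosh}(1/r)\big/\sqrt{1-r^2}, & r<1,\\[2pt]
1,& r=1,\\[2pt]
\arccos(1/r)\big/\sqrt{r^2-1}, & r>1 .
\end{cases} \tag{21}
$$

For $r<1$, this says that $e^{-\omega y_\star}=\mathcal C$.

To see that the bound is attained, take the qubit $H_\perp=a\sigma_1-ib\sigma_2$, which has $\mathbf E\perp\boldsymbol\Gamma$. Its first basis vector $v_1$ evolves into

$$
\psi(t)=\cos\frac{\omega t}2\;v_1-i\sqrt{\frac{1+r}{1-r}}\,\sin\frac{\omega t}2\;v_2 . \tag{22}
$$

The signal for $O=\sigma_3$ is (2), which saturates (18) at $t=0$. Appendix A shows that there is no other way to reach equality. We have thus arrived at our main result.

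**Theorem.** *For any $N$, any ${\rm H}_{\rm eff}$ and any pure or mixed initial state evolving under (1), the co-decaying density matrix is analytic in the strip $|{\rm Im}\,z|<y_\star$, with $y_\star$ given by (21). In this strip,*

$$
\|\widehat\rho(t+iy)\|_1\ \le\ \frac{\cosh\omega y-r}{1-r\cosh\omega y}. \tag{23}
$$

*In particular, $y_H\ge y_\star$. Moreover, the following are equivalent:*

1. *$y_H=y_\star$;*
2. *(23) is an equality for some state at some point with $y\ne0$;*
3. *$H$ is unitarily equivalent to $H_\perp$ or to a direct sum $H_\perp\oplus H'$.*

For $r<1$, the block $H_\perp$ is a CUQ. Up to decoupled spectator levels, CUQs are therefore the unique most anharmonic systems at given $|\mathbf E|$ and $|\boldsymbol\Gamma|$.

### 3.3 Passage Time

The derivation of (17) used only the norms of $A$ and $B$. We may thus replace $H$ by $-iH=-B-iA$, which exchanges $a$ and $b$. For a pure state, the solution of (10) then becomes $R(y)=|\psi(t+y)\rangle\langle\psi(t-y)|$. If these two states are orthogonal, then $\mu(y)=0$. The time $t_\perp=2y$ that separates them must therefore satisfy

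$$
t_\perp\ \ge\ \int_0^{\pi/2}\frac{{\rm d}\beta}{a+b\cos\beta}=\frac{\arccos r}{|\mathbf E|\sqrt{1-r^2}} . \tag{24}
$$

The solution (22) attains this bound, because $\psi(y)\perp\psi(-y)$ when $\cos\omega y=r$.

As $r\to0$, (24) reduces to the Hermitian passage time $\pi/(2|\mathbf E|)$ [12]. It is known that non-Hermitian passage can be arbitrarily fast at fixed eigenvalue difference [13]. Speed limits have been obtained from a single norm of the generator [14,15] and from biorthogonal bases [16]. Equation (24) is instead the optimal limit for a time-independent Hamiltonian whose two half-widths are fixed separately. For the Jordan-form qubit with $r=1$, for example, it gives the exact value $1/|\mathbf E|$, whereas the spectral-norm limit [14] gives $\pi/(4|\mathbf E|)$.

## 4. Fourier Coefficients of Multi-Level Systems

We now translate (23) into statements about real-time signals. By (19), ${\rm d}\beta/{\rm d}y\ge|\boldsymbol\Gamma|$ on $[0,y_\star]$, so that $\frac\pi2-\beta\ge|\boldsymbol\Gamma|(y_\star-y)$. Since $\sin x\ge2x/\pi$ on $[0,\frac\pi2]$, every signal obeys

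$$
|s(t\pm iy)|\le S(y)\equiv\frac1{\cos\beta(y)}\le\frac{\pi}{2|\boldsymbol\Gamma|(y_\star-y)} . \tag{25}
$$

A general signal is not periodic, so we analyse it through a Gaussian window of any centre $t_0$ and width $T$:

$$
\widetilde s(\nu)=\int_{-\infty}^{\infty}\frac{{\rm d}t}{\sqrt{2\pi}\,T}\;e^{-(t-t_0)^2/2T^2}\,e^{-i\nu t}\,s(t). \tag{26}
$$

Moving the contour to ${\rm Im}\,t=-y$ gives $|\widetilde s(\nu)|\le S(y)\,e^{y^2/2T^2}e^{-\nu y}$. For $\nu\ge1/y_\star$, we choose $y=y_\star-1/\nu$ and find

$$
|\widetilde s(\nu)|\ \le\ \frac{\pi e}{2}\,\frac{\nu}{|\boldsymbol\Gamma|}\;e^{y_\star^2/2T^2}\,e^{-\nu y_\star}. \tag{27}
$$

The factor $\nu$ can be removed for *critical* multi-level systems, by which we mean that ${\rm H}_{\rm eff}$ is diagonalisable and all its eigenstates have the same lifetime. Their signals are almost periodic, with Fourier coefficients

$$
s_\nu=\lim_{T\to\infty}\frac1T\int_0^T s(t)\,e^{-i\nu t}\,{\rm d}t .
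$$

Let $\Omega\le2|\mathbf E|$ be the difference between the largest and smallest masses. In Appendix B, we show that

$$
|s_\nu|\ \le\ \pi e\,\frac{\Omega}{|\boldsymbol\Gamma|}\,e^{-\nu y_\star}\qquad(\nu\ge1/y_\star), \tag{28}
$$

whether or not the mass differences are commensurate.

For the CUQ, $\Omega=\omega$, and (3) reads $s_\nu=(\Omega/|\boldsymbol\Gamma|)\,e^{-\nu y_\star}$ at $\nu=n\omega$. The exponent in (27) and (28) is therefore optimal, and the prefactor in (28) is optimal up to the constant $\pi e$.

Finally, suppose that a signal is periodic with fundamental frequency $\nu_0$. Its asymptotic anharmonicity factor then obeys

$$
\mathcal C_{\rm obs}\equiv\limsup_{n\to\infty}|s_{n\nu_0}|^{1/n}\ \le\ e^{-\nu_0y_\star}. \tag{29}
$$

By (21), $y_\star$ decreases with both $|\mathbf E|$ and $|\boldsymbol\Gamma|$. Given an upper limit on $|\mathbf E|$, a non-zero $\mathcal C_{\rm obs}$ thus implies a lower limit on $|\boldsymbol\Gamma|$, however many levels take part. If $r<1$ and $\nu_0\ge\omega$, then (29) gives $r\ge2\mathcal C_{\rm obs}/(1+\mathcal C_{\rm obs}^2)$. The relation used in [6] to extract $r$ is the case of equality.

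## 5. Application to Meson–Antimeson Systems

### 5.1 Quasi-Critical Oscillations

Consider a qubit at an arbitrary angle $\theta_{\mathbf e\boldsymbol\gamma}$, with eigenvalues $m_\pm-\frac i2\Gamma_\pm$ and unit eigenvectors $|\pm\rangle$. Let $\Delta m=m_+-m_->0$ and $\Delta\Gamma=\Gamma_+-\Gamma_-$, and choose phases so that $\xi=\langle+|-\rangle$ is real. For any initial state other than an eigenstate, the standard solution [17] is

$$
\rho(t)\propto e^{-u}|+\rangle\langle+|\;+\;e^{u}|-\rangle\langle-|\;+\;\kappa\big(e^{-i\varphi}|+\rangle\langle-|+{\rm h.c.}\big), \tag{30}
$$

where $u=\frac12\Delta\Gamma\,t+u_0$, $\varphi=\Delta m\,t+\varphi_0$ and $|\kappa|\le1$. Its trace is proportional to $\cosh u+\kappa\xi\cos\varphi$.

We expand in the phase $\varphi$ at fixed $u$. With $\Lambda=\sqrt{\cosh^2u-\kappa^2\xi^2}$, the Poisson kernel gives

$$
\frac1{\cosh u+\kappa\xi\cos\varphi}=\frac1\Lambda\sum_{n\in\mathbb Z}\mathcal C(t)^{|n|}e^{in\varphi},\qquad
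\mathcal C(t)=-\frac{\kappa\xi}{\cosh u+\Lambda}. \tag{31}
$$

The numerator of any signal contains only the harmonics $0$ and $\pm1$. Hence, without approximation,

$$
s(t)=\sum_{n\in\mathbb Z}s_n(t)\,e^{in\varphi},\qquad s_{n+1}=\mathcal C(t)\,s_n\ \ (n\ge1),\qquad
\frac{2\,\mathcal C(t)}{1+\mathcal C(t)^2}=-\frac{\kappa\xi}{\cosh u}. \tag{32}
$$

The geometric law (3) thus survives at every angle, for every state and observable, with a time-dependent ratio.

For a CPT-invariant meson system, $|\pm\rangle=p|{\rm M}^0\rangle\pm q|\bar{\rm M}^0\rangle$ and $\xi=|p|^2-|q|^2$. A sample tagged with dilution $D$ starts from $\frac12(1+D\sigma_3)$. This corresponds to $u_0=\varphi_0=0$ and $\kappa=(D-\xi)/(1-D\xi)$, which we take to be non-zero. The flavour asymmetry is

$$
\delta(t)=\frac{\xi\cosh u+\kappa\cos\varphi}{\cosh u+\kappa\xi\cos\varphi}=d_0(t)+\sum_{n\ge1}d_n(t)\cos n\varphi . \tag{33}
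$$

For $\xi\neq0$, (31) gives $d_0=1/\xi-K$ and $d_n=-2K\mathcal C^n$, where $K=(1-\xi^2)\cosh u/(\xi\Lambda)$. Eliminating $K$ and $\mathcal C$, we obtain

$$
\xi=\frac{2d_2}{2d_0d_2-d_1^2}, \tag{34}
$$

which also holds for $\xi=0$. The three lowest harmonics therefore measure CP violation in mixing, independently of the time, the dilution and $\Delta\Gamma$.

The decomposition (33) is fixed uniquely by the curve $\delta(t)$. If $\Delta\Gamma=0$, it is an ordinary Fourier series. Otherwise $\xi=\delta(\infty)$, and $\kappa$, $\Delta m$ and $|\Delta\Gamma|$ follow from

$$
\frac{\delta-\xi}{1-\xi\delta}=\frac{\kappa\cos(\Delta m\,t)}{\cosh(\Delta\Gamma\,t/2)} . \tag{35}
$$

It remains to recover the Bloch-sphere parameters. With $\Delta=\Delta m-\frac i2\Delta\Gamma$, evaluating ${\rm Tr}H^2$ and ${\rm Tr}H^\dagger H$ in both the Pauli basis and the eigenbasis gives

$$
4|\mathbf E|^2-|\boldsymbol\Gamma|^2-4i\,\mathbf E\cdot\boldsymbol\Gamma=\Delta^2,\qquad
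4|\mathbf E|^2+|\boldsymbol\Gamma|^2=|\Delta|^2\,\frac{1+\xi^2}{1-\xi^2}.
$$

In terms of $\eta=\Delta\Gamma/(2\Delta m)$, the solution is

$$
r^2=\frac{\xi^2+\eta^2}{1+\xi^2\eta^2},\qquad
\cos\theta_{\mathbf e\boldsymbol\gamma}=\frac{\eta\,(1-\xi^2)}{\sqrt{(\xi^2+\eta^2)(1+\xi^2\eta^2)}} . \tag{36}
$$

Equations (32), (34) and (36) provide the decomposition asked for in [6]. Only the sign of $\cos\theta_{\mathbf e\boldsymbol\gamma}$ remains undetermined, as it must, since $\delta(t)$ is even in $\Delta\Gamma$.

By (35), successive crossings of $\delta=\xi$ are separated by exactly $\pi/\Delta m$, where

$$
\Delta m^2=2|\mathbf E|^2\Big[1-r^2+\sqrt{(1-r^2)^2+4r^2\cos^2\theta_{\mathbf e\boldsymbol\gamma}}\Big]. \tag{37}
$$

On numerical grounds, it was suggested in [6] that the period might be independent of $\theta_{\mathbf e\boldsymbol\gamma}$. For $r<1$, we see that this is true only to first order in $\cos\theta_{\mathbf e\boldsymbol\gamma}$.

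### 5.2 Correlated Mesons

We next consider $n\ge2$ non-interacting qubits of the above type, in an arbitrary joint state and at a common time. In this case, $y_H$ can be found exactly. We use the sectorial decomposition of a matrix, whose phases add under tensor products [18].

For a single qubit, the matrix elements of $e^{2yH}$ between the eigenvectors form the matrix

$$
G=\begin{pmatrix}e^{y\Delta}&\xi e^{-y\Delta}\\ \xi e^{y\Delta}&e^{-y\Delta}\end{pmatrix},\qquad \det G=1-\xi^2 . \tag{38}
$$

Its Hermitian part has determinant $\cos^2(y\Delta\Gamma/2)-\xi^2\cosh^2(y\Delta m)$, and is positive definite up to the first zero of this expression. In that range, the Hermitian and anti-Hermitian parts can be diagonalised by a common congruence. Thus, $G=Z^\dagger{\rm diag}(e^{i\alpha},e^{i\alpha'})Z$ with $|\alpha|,|\alpha'|<\frac\pi2$.

Since $\det G>0$, we have $\alpha'=-\alpha$, and we take $\alpha\geq0$. The ratio of the two determinants above equals $\cos^2\alpha$, so that

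$$
\sin^2\alpha(y)=\frac{\sin^2(y\Delta\Gamma/2)+\xi^2\sinh^2(y\Delta m)}{1-\xi^2}. \tag{39}
$$

Over the range in question, $\alpha$ increases strictly from $0$ to $\frac\pi2$.

For $n$ qubits, $e^{2yH}$ is a tensor product. It is therefore congruent to a diagonal matrix with entries $\exp[i(\pm\alpha_1\pm\dots\pm\alpha_n)]$. While $\sum_k\alpha_k<\frac\pi2$, all entries have positive real part, and no expectation value vanishes. When the sum reaches $\frac\pi2$, two entries equal $\pm i$, and an equal superposition of the corresponding vectors has zero expectation value. By (9),

$$
\sum_{k=1}^n\alpha_k(y_H)=\frac\pi2 . \tag{40}
$$

For $n$ identical CUQs, we have $|\xi|=r$, $\Delta m=\omega$ and $\Delta\Gamma=0$, and all signals have period $2\pi/\omega$. By the Cauchy–Hadamard formula, the largest anharmonicity factor over all states and observables is

$$
\mathcal C_{(n)}=e^{-\omega y_H},\qquad \sinh\omega y_H=\frac{\sqrt{1-r^2}}{r}\,\sin\frac{\pi}{2n}. \tag{41}
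$$

This reproduces $\mathcal C$ for $n=1$, and behaves as $r/[2\sin(\pi/2n)]$ at small $r$.

For a product state, the trace factorises and the anharmonicity factor cannot exceed $\mathcal C$. Any larger value therefore signals correlations. These need not be entanglement, because the two vectors used above are product vectors, and their incoherent mixture also makes (8) vanish.

The maximum for $n=2$ is reached by the C-even pair ${\rm M}^0\bar{\rm M}^0+\bar{\rm M}^0{\rm M}^0\propto|{+}{+}\rangle-|{-}{-}\rangle$. For this state, ${\rm Tr}\,\rho\propto1-r^2\cos2\omega t$, whose zeros at $\cosh2\omega y=1/r^2$ agree with (41).

## 6. Conclusions

We have shown that the anharmonic law of CUQs is the sharp limit for all finite-dimensional unstable systems. At fixed $|\mathbf E|$ and $|\boldsymbol\Gamma|$, no system has poles closer to the real time axis than the qubit with $\mathbf E\perp\boldsymbol\Gamma$, and none reaches an orthogonal state sooner. Only systems that contain this qubit can match its pole distance. For mesons, we have obtained the harmonic law at any angle $\theta_{\mathbf e\boldsymbol\gamma}$ and the exact enhancement of anharmonicity by correlations.

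Some questions remain open. We have not shown that (18) is optimal when $\lambda>0$, and the constant $\pi e$ in (28) can probably be lowered. Our results also refer to ideal signals, so an application of (34) to data would have to include time resolution and backgrounds.

## Appendix A. The Case of Equality

Section 3.2 shows that statement 3 of the Theorem implies statements 1 and 2. Conversely, suppose that either 1 or 2 holds. Then, for some state, $Y(\mu(y_1))=y_1$ at some $y_1\in(0,y_\star]$. By the derivation of (17), this requires $0<\mu<1$ on $(0,y_1)$, with equality in (15) almost everywhere.

At one such point, both (13) and (14) are equalities. After rescaling $P$ and $Q$ to unit norm, we have

$$
{\rm Re}\langle P,AQ\rangle=a,\qquad {\rm Re}\langle P,iBQ\rangle=b .
$$

Since $\|A\|=a$ and $\|B\|=b$, equality in the Cauchy–Schwarz inequality, applied to each operator and its adjoint, gives

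$$
AQ=aP,\qquad AP=aQ,\qquad BQ=-ibP,\qquad BP=ibQ .
$$

Let $v_1$ be a non-zero column of $P$, and $v_2$ the corresponding column of $Q$. They obey the same four relations. From $\langle v_1|Av_2\rangle=\langle Av_1|v_2\rangle$, their norms are equal. Moreover, both $\langle v_1|Av_1\rangle=a\langle v_1|v_2\rangle$ and $\langle v_1|Bv_1\rangle=ib\langle v_1|v_2\rangle$ are real, so that $v_1\perp v_2$.

On the plane spanned by these vectors, $A=a\sigma_1$ and $B=b\sigma_2$. As $A$ and $B$ are Hermitian, they also preserve the orthogonal complement of this plane. This proves statement 3.

## Appendix B. Mean Fourier Coefficients

We adapt the arc-length argument that LeVeque and Trefethen [19] and Spijker [20] used for the Kreiss matrix theorem. We also need Pólya's bound [21]. It states that a non-zero sum $\sum_{j=1}^m a_je^{i\nu_jt}$, with real $\nu_1<\dots<\nu_m$, has at most $(\nu_m-\nu_1)T/(2\pi)+m-1$ zeros in $[0,T]$.

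For a critical system, remove the common decay factor and write $s=g/f$, with $f={\rm Tr}\,\rho$ and $g={\rm Tr}(O\rho)$. Both are sums of at most $N^2$ exponentials with frequencies in $[-\Omega,\Omega]$. On the real axis, $f$ is bounded away from zero, because the evolution operator and its inverse are bounded. Hence, $s$ is almost periodic.

Fix $0\le y<y_\star$ and set $h(t)=s(t-iy)$. By (25), shifting the contour and integrating by parts produce only bounded end-point terms. Therefore,

$$
|s_\nu|\le\frac{e^{-\nu y}}{\nu}\,\limsup_{T\to\infty}\frac1T\int_0^T|h'(t)|\,{\rm d}t . \tag{42}
$$

The projection $h_\vartheta={\rm Re}(e^{i\vartheta}h)$ takes values in $[-S,S]$, where $S=S(y)$. It equals $\ell$ precisely when

$$
{\rm Re}\big[e^{i\vartheta}g(t-iy)\,\overline{f(t-iy)}\big]-\ell\,|f(t-iy)|^2=0 .
$$

The left-hand side is a sum of at most $N^4$ exponentials with frequencies in $[-2\Omega,2\Omega]$, and it vanishes identically for at most one $\ell$. Every other level is thus reached at most $2\Omega T/\pi+N^4$ times in $[0,T]$. The total variation of a function is the integral of this count over $\ell$, so

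$$
\int_0^T|h_\vartheta'|\,{\rm d}t\le2S\Big(\frac{2\Omega T}{\pi}+N^4\Big).
$$

Since $|h'|=\frac14\int_0^{2\pi}|h_\vartheta'|\,{\rm d}\vartheta$, the mean in (42) is at most $2\Omega S$, and the dependence on $N$ drops out. We obtain $|s_\nu|\le(2\Omega/\nu)\,S(y)\,e^{-\nu y}$. Choosing $y=y_\star-1/\nu$ and using (25) gives (28).
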